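\documentclass[a4paper]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\R}{{\bf R}}
\newcommand{\II}{I\hspace{-0.1cm}I}
\newcommand{\III}{I\hspace{-0.1cm}I\hspace{-0.1cm}I}
\newcommand{\dr}{\partial}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ric}{\operatorname{ric}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\hess}{\operatorname{Hess}}
\newcommand{\can}{\mathrm{can}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\pg}[1]{\paragraph{#1}}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newenvironment{thn}[1]{\medskip\noindent{\bf Theorem #1.} \itshape}{\par\medskip}

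\begin{document}

\title{Einstein manifolds and the horospherical metric of their boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Schlenker showed that a hyperbolic 3-manifold with convex boundary is
determined by the horospherical metric $I+2\II+\III$ of its boundary, and
asked whether this boundary condition can be used for Einstein metrics. Let
$g_0$ be a hyperbolic metric on a compact manifold of dimension at least $4$,
whose boundary has principal curvatures larger than $-1$. We prove that every
metric close to its horospherical metric is the horospherical metric of a
unique Einstein metric close to $g_0$. The bound $-1$ cannot be lowered, and
global uniqueness is false, already on the 4-dimensional ball.

When the boundary is convex, we obtain the same local result for the third
fundamental form. We also obtain it for the induced metric, near any Einstein
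metric of negative sectional curvature.

\bigskip
\begin{center}{\bf R\'esum\'e}\end{center}

Soit $g_0$ une m\'etrique hyperbolique sur une vari\'et\'e compacte de
dimension au moins $4$, dont le bord a des courbures principales
sup\'erieures \`a $-1$. Toute m\'etrique proche de sa m\'etrique
horosph\'erique est celle d'une unique m\'etrique d'Einstein proche de $g_0$.
La borne $-1$ est optimale, et l'unicit\'e globale est fausse. On traite aussi
la troisi\`eme forme fondamentale et la m\'etrique induite.
\end{abstract}

\pg{The horospherical metric}
Let $M$ be a compact connected Riemannian manifold of dimension $n$ with
non-empty boundary, and let $I,\II,\III$ be the fundamental forms of $\dr M$
for the exterior normal. The boundary is {\bf convex} if its principal
curvatures are positive, and {\bf H-convex} if they are larger than $-1$. In
both cases
$$ I^*=I+2\II+\III $$
is a Riemannian metric, the {\bf horospherical metric}. Schlenker described
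an explicit class of metrics, called C-admissible, with the following property.

\begin{thm}[Schlenker \cite{Sch02}]\label{old}
Let $M$ be a ball of dimension $n\geq3$, or a compact 3-manifold whose interior
has a convex co-compact hyperbolic metric. The C-admissible metrics on $\dr M$
are exactly the horospherical metrics of the hyperbolic metrics on $M$ with
convex boundary, and each of them comes from only one hyperbolic metric.
\end{thm}

There is a companion statement for H-convex immersions. For $n\geq4$ the
C-admissible metrics are conformally flat, so theorem \ref{old} reaches only a
set of infinite codimension. The later theory of the horospherical metric, for
instance in \cite{EGM,BEQ}, also stays in constant curvature.

\pg{Einstein metrics}
We call $g$ {\bf Einstein} if $\ric_g=-(n-1)g$; for $n=3$ this means
hyperbolic. Sections 6 and 7 of \cite{Sch02} ask whether $I^*$ gives
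infinitesimal rigidity for Einstein metrics, and whether existence and
uniqueness follow.

Other boundary conditions have been studied. Graham and Lee \cite{GL}
prescribed the conformal structure at infinity near that of $H^n$. At finite
distance, Schlenker \cite{Sch01} realized all small deformations of the induced
metric, when the curvature is negative and pinched and the boundary is convex
and umbilical. Anderson \cite{And} showed that the conformal class of $I$,
together with the mean curvature, is an elliptic boundary condition, and An and
Huang \cite{AH} obtained generic non-degeneracy results for it. The missing
ingredient for non-umbilical boundaries has been infinitesimal rigidity; see
\cite{Sch06} and \cite[Problem 3]{Izm}. For the induced metric in dimension $3$
it was proved in \cite{Sch06}, and again recently by Dular and Schlenker
\cite{DS}.

\pg{Local existence and uniqueness}
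Let $h(g)$ be a metric on $\dr M$ associated to $g$, such as $I$ or $I^*$. We
say that $h$ is {\bf well posed} at an Einstein metric $g_0$ if there are
$C^\infty$ neighborhoods $\cU$ of $g_0$ and $\cV$ of $h(g_0)$ such that:
\begin{itemize}
\item every $\bar h\in\cV$ equals $h(g)$ for an Einstein metric $g\in\cU$,
which can be chosen to depend smoothly on $\bar h$;
\item two Einstein metrics in $\cU$ with the same $h$ differ by a
diffeomorphism of $M$ which is the identity on $\dr M$.
\end{itemize}
Our main result answers Schlenker's question at every hyperbolic metric with
H-convex boundary, with no assumption on the topology of $M$.

\begin{thn}{\ref{main}}
Let $n\geq4$, and let $g_0$ be a hyperbolic metric on $M$ with H-convex
boundary. Then the horospherical metric is well posed at $g_0$. More generally,
if $a\in[0,1]$ and the principal curvatures of $\dr M$ are larger than $-a$,
then $h_a=a^2I+2a\II+\III$ is well posed at $g_0$.
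\end{thn}

In particular, conformal flatness is no longer needed in theorem \ref{old}
once Einstein metrics are allowed. All the metrics on $S^{n-1}$ in an open
neighborhood of the C-admissible ones are horospherical metrics of Einstein
balls with convex boundary. The case $a=0$ is that of the third fundamental
form of a convex boundary.

\pg{The induced metric}
The analytic part of the proof applies to the induced metric as well. It gives
the theorem of \cite{Sch01} without umbilicity and without pinching.

\begin{thn}{\ref{induced}}
Let $n\geq4$, and let $g_0$ be an Einstein metric on $M$ with negative
sectional curvature. Suppose that the sum of any $n-2$ principal curvatures of
$\dr M$ is positive, for instance that $\dr M$ is convex. Then the induced
metric is well posed at $g_0$.
\end{thn}

\pg{The global problem}
The full analog of theorem \ref{old} would say that an Einstein metric with
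H-convex boundary is determined by $I^*$. This is false.

\begin{thn}{\ref{examples}}
\begin{enumerate}
\item For every $n\geq4$, the first statement of theorem \ref{main} fails if
the lower bound $-1$ on the principal curvatures is replaced by a smaller
constant.
\item For every $n\geq4$, there are two non-isometric Einstein metrics on
$\mathbb{B}^2\times S^{n-2}$ with convex boundary and the same horospherical
metric.
\item There are two non-isometric Einstein metrics on the ball $\mathbb{B}^4$
with H-convex boundary and the same horospherical metric. At one of them even
local uniqueness fails.
\end{enumerate}
\end{thn}

We obtain no global existence statement. Section 7 lists what remains open.

\pg{The proofs}
The main new tool is an integral identity for the first-order variation of the
Weyl tensor (section 2). It needs no gauge condition in the interior. Its
boundary terms are mixed discriminants, and Aleksandrov's inequality \cite{Al}
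gives them a sign when the boundary is H-convex. For the induced metric we use
instead the integration by parts found in dimension $3$ by Dular and Schlenker
\cite{DS}. Our only contribution there is to check that it works for Einstein
metrics in any dimension (section 3).

The boundary value problems lose derivatives. As in \cite{Sch01} and in the
Lorentzian work of An and Anderson \cite{AA}, we treat the normal displacement
of the boundary as a separate unknown and use the Nash--Moser theorem. For
$I^*$ this displacement produces an additional first-order term, which we
control with the contracted Codazzi equation (sections 4 and 5).

\section{First-order deformations of Einstein metrics}

\pg{Notation}
We set $m=n-1\geq3$ and $\Sigma=\dr M$. Tensors are smooth up to the boundary,
and the metric is used to identify vectors with 1-forms and bilinear forms with
endomorphisms. The Levi-Civita connections of $M$ and $\Sigma$ are $\nabla$ and
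$D$, and $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$. The exterior unit normal
is $N$, the shape operator is $B=\nabla N$, $H=\tr B$, and $E$ is the identity.
For $a\in[0,1]$ let
$$ P=aE+B~,\qquad Q=E+aB~, $$
so that $h_a=I(P\cdot,P\cdot)$. If $P>0$, then $Q>0$ and $\Sigma$ is H-convex.

Let $\cE(g)=\ric_g+mg$. The Codazzi equation and its contraction are
\begin{equation}\label{codazzi}
(D_XB)Y-(D_YB)X=R(X,Y)N~,\qquad \dv B-dH=\cE(N,\cdot)|_{T\Sigma}~.
\end{equation}
A prime denotes linearization in $g$. An {\bf Einstein deformation} of an
Einstein metric is a symmetric tensor $\dot g$ with $\cE'(\dot g)=0$. It is
{\bf trivial} if $\dot g=L_Vg$ for a vector field $V$ vanishing on $\Sigma$.

\pg{The linearized equation}
Let $\beta k=-\dv k+\frac12d\tr k$ be the Bianchi operator,
$\delta^*V=\frac12L_Vg$, and $\square=\Delta_L+2m$, where $\Delta_L$ is the
Lichnerowicz Laplacian. For any metric (see \cite[chapters 1 and 12]{Be}):
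\begin{equation}\label{lin}
\cE'(k)=\tfrac12\square k-\delta^*\beta k~,\qquad
\cE'(L_Vg)=L_V\cE~,\qquad \beta\cE=0~,\qquad
2\beta\delta^*=\nabla^*\nabla-\ric~.
\end{equation}
So the Dirichlet problem for $\beta\delta^*$ is uniquely solvable when
$\ric<0$. For an Einstein metric, Koiso's Weitzenb\"ock formula \cite{Ko} reads
\begin{equation}\label{koiso}
\square k=(\delta^\nabla d^\nabla+d^\nabla\delta^\nabla)k+mk-\mathring Rk~,
\qquad
\langle mk-\mathring Rk,k\rangle=-\sum_{i<j}K_{ij}(\lambda_i+\lambda_j)^2~.
\end{equation}
Here the $\lambda_i$ are the eigenvalues of $k$, and the $K_{ij}$ are the
sectional curvatures in an orthonormal eigenbasis. In negative curvature the
last expression is positive definite, so the Dirichlet problem for $\square$ is
uniquely solvable too.

\pg{Moving the boundary}
The variations of $I$ and $B$ under $L_Vg$ depend only on $V|_\Sigma$. For
$V|_\Sigma=fN$ they are
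\begin{equation}\label{normal}
\dot I=2f\II~,\qquad \dot B=-\hess f-fB^2-fR(\cdot,N)N~.
\end{equation}
For $h_a$, a tangential correction removes the Hessian.

\begin{lemma}\label{move}
Let $g$ be any metric with $P>0$. For $Y$ tangent to $\Sigma$ and a function
$f$ on $\Sigma$, set $J(Y,f)=Y+P^{-1}Df+fN$. If $V|_\Sigma=J(Y,f)$, then
\begin{equation}\label{shift}
h_a'(L_Vg)=L_Yh_a+fS+\cK f~,
\end{equation}
where
$$ S(Z,Z)=2\langle aBZ-R(Z,N)N,PZ\rangle~,\qquad
(\cK f)(Z,Z)=2\langle R(P^{-1}Df,Z)N,PZ\rangle~. $$
If $g$ is hyperbolic, then $S=2PQ>0$ and $\cK=0$.
\end{lemma}

\begin{proof}
By (\ref{normal}), the normal part contributes
$2\langle faBZ-fR(Z,N)N-D_ZDf,PZ\rangle$. By (\ref{codazzi}), a tangent field
$X$ contributes
$$ (L_Xh_a)(Z,Z)=2\langle D_Z(PX)+R(X,Z)N,PZ\rangle~. $$
Take $X=P^{-1}Df$ and add.
\end{proof}

\section{Infinitesimal rigidity of hyperbolic metrics}

In this section $g$ is hyperbolic with $P>0$, and $\dot g$ is an Einstein
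deformation with $h_a'(\dot g)=0$. We show that $\dot g$ is trivial.

\pg{An algebraic lemma}
For $x,y,z\in\R^r$, $r\geq3$, let $\Phi(x,y,z)=\sum x_iy_jz_k$, summed over
pairwise distinct $i,j,k$. We write ${\bf1}=(1,\dots,1)$. The next lemma is a
special case of Aleksandrov's inequality \cite{Al}, and we recall his argument.

\begin{lemma}\label{alex}
Let $u,v$ have positive entries. If $y\neq0$ and $\Phi(y,u,v)=0$, then
$\Phi(y,y,v)<0$.
\end{lemma}

\begin{proof}
The form $\sigma(x,y)=\sum_{i\neq j}x_iy_j$ has signature $(+,-,\dots,-)$ in
every dimension at least $2$, and it is positive on vectors with positive
entries. Let $y^{(k)}$ denote $y$ with its $k$-th entry deleted. If $y$ is in
the kernel of $\Phi(\cdot,\cdot,v)$, then $\sigma(y^{(k)},v^{(k)})=0$ for all
$k$. Hence $\sigma(y^{(k)},y^{(k)})\leq0$, with equality only for $y^{(k)}=0$.
Since $0=\Phi(y,y,v)=\sum_kv_k\sigma(y^{(k)},y^{(k)})$, we get $y=0$.

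So $\Phi(\cdot,\cdot,v)$ is non-degenerate for all positive $v$. It therefore
has the signature of $\Phi(\cdot,\cdot,{\bf1})=(r-2)\sigma$. As
$\Phi(u,u,v)>0$, it is negative definite on the orthogonal of $u$.
\end{proof}

\pg{A choice of frames}
Choose an endomorphism $\theta$ of $TM$ with $\theta+\theta^*=\dot g$. Its skew
part is free, so we may assume that $\theta$ preserves $T\Sigma$. Let
$\phi_s=E+s\theta$ and $g_s=g(\phi_s\cdot,\phi_s\cdot)$. The map $\phi_s$
carries the Levi-Civita connection of $g_s$ to a metric connection $\nabla_s$
on the fixed Euclidean bundle $(TM,g)$, and it carries the normal of $g_s$ to
$N$. Let $\omega$ be the derivative of $\nabla_s$ at $s=0$.

On $T\Sigma$, put $b_s=\nabla_sN=\phi_sB_s$. Then
$h_a(g_s)(Z,Z)=|(a\phi_s+b_s)Z|^2$, so the hypothesis $h_a'(\dot g)=0$ says
that $(a\theta+\dot b)P^{-1}$ is skew. Adding to $\theta$ a skew endomorphism
$A$ of $T\Sigma$ adds $AP$ to $a\theta+\dot b$. We may thus assume that
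\begin{equation}\label{frame}
\dot b=-a\theta\quad\mbox{on }T\Sigma~.
\end{equation}

We use local $g$-orthonormal frames $(e_\lambda)$ with $e_n=N$ on $\Sigma$.
Greek indices run from $1$ to $n$ and Latin indices from $1$ to $m$.
Endomorphisms are viewed as vector-valued 1-forms, and we write
$$ \theta_{ij}=\theta^i(e_j)~,\qquad
\omega^{\lambda\mu}=\langle\omega e_\mu,e_\lambda\rangle~,\qquad
\omega_{ijk}=\omega^{jk}(e_i)~. $$
In pointwise computations on $\Sigma$ we take $B$ diagonal, and call $p_i,q_i$
the eigenvalues of $P,Q$.

\pg{The variation of the Weyl tensor}
Let $\Omega_s$ be the curvature of $\nabla_s$. The 2-forms
$\Omega_s^{\lambda\mu}+\phi_s^\lambda\wedge\phi_s^\mu$ vanish at $s=0$, and
their derivatives are
$$ W^{\lambda\mu}=d^\nabla\omega^{\lambda\mu}+\theta^\lambda\wedge e^\mu
+e^\lambda\wedge\theta^\mu~. $$
The tensor $W_{\lambda\mu\nu\sigma}=W^{\lambda\mu}(e_\nu,e_\sigma)$ has the
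symmetries of a curvature tensor. It is trace-free because $\cE'(\dot g)=0$.
The second Bianchi identity gives $d^\nabla W=0$, so $W$ is also
divergence-free. Being trace-free, $W$ is orthogonal to the terms containing
$\theta$. With $|W|^2=\sum_{\lambda<\mu}|W^{\lambda\mu}|^2$, the divergence
theorem gives
\begin{equation}\label{stokes}
\int_M|W|^2=\int_M\langle W,d^\nabla\omega\rangle
=\int_\Sigma\ \sum_{\lambda<\mu}\sum_iW_{\lambda\mu ni}\,\omega^{\lambda\mu}(e_i)~.
\end{equation}

On $\Sigma$ we differentiate four identities: the vanishing of the torsion, the
symmetry relation $\sum\phi_s^i\wedge b_s^i=0$, and the Gauss and Codazzi
equations. Using (\ref{frame}), we get the following equalities of forms on
$\Sigma$:
\begin{align}
&d^D\theta^i=-\sum_j\omega^{ij}\wedge e^j~,\label{torsion}\\
&\sum_i\theta^i\wedge P^i=0~,\quad\mbox{that is,}\quad
p_i\theta_{ij}=p_j\theta_{ji}~,\label{sym}\\
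&W^{ij}=d^D\omega^{ij}+\theta^i\wedge Q^j+Q^i\wedge\theta^j~,\label{gauss}\\
&W^{in}=-a\,d^D\theta^i+\sum_j\omega^{ij}\wedge B^j
=\sum_j\omega^{ij}\wedge P^j~.\label{cod}
\end{align}
By (\ref{cod}), $0=\sum_iW^{in}(e_i,e_k)=p_k\sum_i\omega_{iik}$. Hence
\begin{equation}\label{trace}
\sum_i\omega_{iik}=0~.
\end{equation}
Let $\rho_{ji}=W_{jnni}=\sum_kW_{jkik}$, a symmetric trace-free tensor on
$\Sigma$. By (\ref{gauss}) and (\ref{trace}),
\begin{equation}\label{rho}
\rho_{ji}=-\sum_kD_k\omega_{ijk}
+\big((\tr Q)\theta+(\tr\theta)Q-\theta Q-Q\theta\big)_{ji}~,
\end{equation}
where $\theta$ is restricted to $T\Sigma$. Taking the trace and using
(\ref{trace}) again,
\begin{equation}\label{constraint}
\tr Q\,\tr\theta=\tr(Q\theta)~.
\end{equation}

\begin{lemma}\label{identity}
We have
$$ \int_M|W|^2+\int_\Sigma\big(\Psi_1(\omega)+a\Psi_2(\theta)\big)=0~, $$
where
$$ \Psi_1(\omega)=\sum_{i,j,k}(p_k+a)\,\omega_{ijk}\,\omega_{jik}~,\qquad
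\Psi_2(\theta)=\tr Q\,\tr(\theta^2)+\tr\theta\,\tr(Q\theta)-2\tr(Q\theta^2)~. $$
\end{lemma}

\begin{proof}
For a vector-valued 2-form $T$ on $\Sigma$, set
$[T,\omega]=\sum_i\sum_{j<k}T^i(e_j,e_k)\,\omega_{ijk}$. Let $C^i=W^{in}$. We
have $W_{jkni}=-C^i(e_j,e_k)$, and $\omega^{jn}=-a\theta^j$ on $T\Sigma$. So
the boundary integrand in (\ref{stokes}) is $-[C,\omega]-a\tr(\rho\theta)$.
By (\ref{rho}) and an integration by parts,
$$ \int_\Sigma\tr(\rho\theta)
=\int_\Sigma\Big(\sum_{i,j,k}\omega_{ijk}D_k\theta_{ij}+\Psi_2(\theta)\Big)
=\int_\Sigma\big(-[d^D\theta,\omega]+\Psi_2(\theta)\big)~. $$
Finally (\ref{torsion}) and (\ref{cod}) give
$C^i-a\,d^D\theta^i=\sum_k(p_k+a)\,\omega^{ik}\wedge e^k$, so that
$[C-a\,d^D\theta,\omega]=\Psi_1(\omega)$.
\end{proof}

\pg{The sign of the boundary terms}
Neither form is positive in general, but both become so under the constraints.

\begin{lemma}\label{sign}
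At each point of $\Sigma$, $\Psi_1(\omega)>0$ unless all the $\omega_{ijk}$
vanish, and $\Psi_2(\theta)>0$ unless all the $\theta_{ij}$ vanish.
\end{lemma}

\begin{proof}
The terms of $\Psi_1$ with a repeated index add up to
$\sum_{i,k}(p_k+a)\omega_{iik}^2$. We group the other terms by sets of three
distinct indices. For the set $\{1,2,3\}$, let
$x=(\omega_{123},\omega_{231},\omega_{312})$ and $p=(p_1,p_2,p_3)$. The
contribution of this set is
$$ -\Phi(x,x,p)-a\,\Phi(x,x,{\bf1})~. $$
The first Bianchi identity $\sum_iW^{in}\wedge e^i=0$, evaluated on
$(e_1,e_2,e_3)$ with (\ref{cod}), says that
$$ \Phi(x,p,{\bf1})=(p_2+p_3)x_1+(p_3+p_1)x_2+(p_1+p_2)x_3=0~. $$
Apply lemma \ref{alex} with $(u,v)=({\bf1},p)$ and with $(u,v)=(p,{\bf1})$. It
shows that the contribution is positive unless $x=0$. This proves the first
statement.

The off-diagonal entries of $\theta$ contribute
$\sum_{i\neq j}(\tr Q-q_i-q_j)\,\theta_{ij}\theta_{ji}$ to $\Psi_2$. The
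coefficients are positive since $m\geq3$, and
$\theta_{ij}\theta_{ji}=(p_i/p_j)\theta_{ij}^2$ by (\ref{sym}). Now let
$y_i=\theta_{ii}$. Equation (\ref{constraint}) says that
$\sum q_iy_i=\tr Q\sum y_i$, which means that $\Phi(y,{\bf1},q)=0$. Under this
condition the diagonal entries contribute
$$ \tr Q\sum y_i^2+\tr Q\Big(\sum y_i\Big)^2-2\sum q_iy_i^2=-\Phi(y,y,q)~. $$
By lemma \ref{alex}, this is positive unless $y=0$.
\end{proof}

\pg{Rigidity}
We can now conclude.

\begin{thm}\label{rigid}
Let $g$ be a hyperbolic metric on $M$, $n\geq4$, whose boundary has principal
curvatures larger than $-a$, with $a\in[0,1]$. Every Einstein deformation
$\dot g$ with $h_a'(\dot g)=0$ is trivial.
\end{thm}

\begin{proof}
By lemmas \ref{identity} and \ref{sign}, $W=0$ and $\omega_{ijk}=0$. Then
(\ref{rho}) gives $\Psi_2(\theta)=\tr(\rho\theta)=0$, even when $a=0$. So
$\theta$ and $\dot b$ vanish on $T\Sigma$, and the variations of $I$ and $B$
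are zero.

Let $t$ be the signed distance to $\Sigma$. After subtracting a trivial
deformation, $\dot g(\dr_t,\cdot)=0$ on a collar. As $W=0$, the variations of
the metric and of the shape operator of the level sets of $t$ solve the
linearization of the system $\dr_tI=2\II$, $\dr_tB=E-B^2$. Their initial values
are zero, so $\dot g=0$ on the collar.

Since $B>-E$, we can glue to $M$ the ends $\Sigma\times[0,\infty)$ with the
metric
$$ dt^2+I\big((\cosh t\,E+\sinh t\,B)\cdot,(\cosh t\,E+\sinh t\,B)\cdot\big)~. $$
This gives a complete hyperbolic manifold $\hat M$, to which we extend $\dot g$
by zero. Let $V\in H^1(\hat M)$ solve $(\nabla^*\nabla+m)V=\beta\dot g$. Then
$k=\dot g-L_Vg$ is square integrable, and $\beta k=0$ and $\square k=0$ by
(\ref{lin}). For a compactly supported function $\chi$, (\ref{koiso}) gives
$$ (n-2)\int\chi^2|k|^2\leq\int\langle\square(\chi k),\chi k\rangle
=\int|d\chi|^2|k|^2~. $$
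By completeness, $k=0$.

So $\dot g=L_Vg$, and $V$ is a Killing field on the ends. It restricts to a
Jacobi field on each ray $\{x\}\times[0,\infty)$. A non-zero Jacobi field has
norm at least $ce^{-t}$ for large $t$, while the volume density grows like
$e^{mt}$. Since $V\in L^2$, it vanishes on almost every ray, hence on the ends
and on $\Sigma$.
\end{proof}

\section{Infinitesimal rigidity for the induced metric}

Set $\Pi=HE-B$. The hypothesis on the boundary in theorem \ref{induced} is
$\Pi>0$. The normalization below comes from \cite{Sch01}, and the boundary
computation follows \cite[section 3]{DS}.

\begin{thm}\label{rigidI}
Let $g$ be Einstein with negative sectional curvature and $\Pi>0$. Every
Einstein deformation $\dot g$ with $I'(\dot g)=0$ is trivial.
\end{thm}

\begin{proof}
On 1-forms, $2\beta\delta^*=\Delta_{\rm Hodge}+2m$. This operator is invertible
under the relative boundary conditions, which prescribe the tangential part and
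the divergence. So there is a $V$ with $V|_\Sigma=fN$ such that
$k=\frac12(\dot g+L_Vg)$ satisfies $\beta k=0$ in $M$ and $\tr k=0$ on
$\Sigma$. Then $\square k=0$. Its trace is $(\Delta+2m)\tr k=0$, so $k$ is
trace-free and divergence-free. By (\ref{koiso}),
\begin{equation}\label{green}
\int_M\big(|d^\nabla k|^2+\langle mk-\mathring Rk,k\rangle\big)
=\int_\Sigma\sum_i\langle d^\nabla k(N,e_i),ke_i\rangle~.
\end{equation}

On $\Sigma$ the tangential block of $k$ is $k^\top=fB$, and $kN=v+\mu N$ with
$v$ tangent and $\mu=-fH$. Put $w=v-Df$. For $X$ tangent to $\Sigma$,
$$ (\nabla_Xk)N=D_Xv+\mu BX-fB^2X+\big(d\mu(X)-2\langle BX,v\rangle\big)N~. $$
The tangential part of $\dv k=0$ is
$((\nabla_Nk)N)^\top=-\dv(fB)-(HE+B)v$. Since $\dv\Pi=0$ by (\ref{codazzi}),
these two formulas give
$$ \langle d^\nabla k(N,X),N\rangle=-\langle\Pi w,X\rangle~. $$

Let $C$ be the tangential block of $d^\nabla k(N,\cdot)$. It is trace-free,
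because $k$ is trace-free and divergence-free. The formula above for
$(\nabla_Xk)N$ and the variation of the Levi-Civita connection give
$$ C=(\nabla_Nk)^\top-Dv-\mu B+fB^2~,\qquad
B'(2k)=(\nabla_Nk)^\top-Dv-(Dv)^*-\mu B~. $$
Writing $R_N=R(\cdot,N)N$ and using (\ref{normal}), we get
$C=B'(\dot g)+(Dw)^*-fR_N$. The Gauss equation says that the scalar curvature
of $I$ is $H^2-\tr B^2-m(m-1)$, so $\tr(\Pi B'(\dot g))=0$. Therefore
$$ \langle C,fB\rangle=-f\tr(\Pi C)=-f\dv(\Pi w)+f^2\tr(\Pi R_N)~. $$
The right-hand side of (\ref{green}) is the integral of
$\langle C,fB\rangle-\langle\Pi w,v\rangle$, so it equals
$$ \int_\Sigma\big(-\langle\Pi w,w\rangle+f^2\tr(\Pi R_N)\big)~. $$
Since $\Pi>0$ and $R_N<0$, we conclude that $k=0$ and $f=0$.
\end{proof}

\section{The linearized boundary value problem}

We now treat two cases together.
\begin{itemize}
\item[(H)] $h=h_a$, and $g_0$ is hyperbolic with $P>0$.
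\item[(I)] $h=I$, and $g_0$ is as in theorem \ref{rigidI}. In this case we
redefine $P=E$, $J(Y,f)=Y+fN$, $S=2\II$ and $\cK=0$, so that (\ref{shift})
holds for $h$.
\end{itemize}
The metric $g$ is close to $g_0$ but need not be Einstein. We fix a non-integer
$s>2$ and use the H\"older spaces $C^s$.

\pg{A gauge condition}
Consider, for $g_0$, the operator sending $V|_\Sigma$ to $(L_Vg)(N,\cdot)$,
where $\beta L_Vg=0$ in $M$. It is pseudodifferential, and its symbol at a unit
covector $\zeta$ is $(V^\top,V_n)\mapsto(V^\top+i\zeta V_n,2V_n)$. This symbol
is triangular with positive diagonal, so the operator is elliptic of index $0$.
We can thus fix a finite rank smoothing operator $\Theta$ on $\Sigma$ such that
$$ \cG_gV=\big(\beta L_Vg,\ (L_Vg)(N,\cdot)-\Theta(V|_\Sigma)\big) $$
is invertible for $g=g_0$.

\pg{An elliptic system}
The unknowns are a symmetric tensor $k$ on $M$, and a tangent field $Y$ and a
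function $u$ on $\Sigma$. Set
$$ \cL_g(k,Y,u)=\Big(\tfrac12\square k,\ \ \beta k|_\Sigma,\ \
k(N,\cdot)+\Theta J(Y,u),\ \ h'(k)+L_Yh+uS\Big)~. $$
In case (H) we consider $\cL_g$ as a map
$$ C^{s+1}\times C^{s+1}\times C^s\longrightarrow
C^{s-1}\times C^s\times C^{s+1}\times C^s~. $$
In case (I), $Y$, $u$ and the last component of $\cL_g$ have one more
derivative.

\begin{lemma}\label{iso}
$\cL_{g_0}$ is an isomorphism.
\end{lemma}

\begin{proof}
The Dirichlet problem for $\square$ is uniquely solvable. So the system reduces
to a pseudodifferential system on $\Sigma$ for $(k|_\Sigma,Y,u)$, with the
Douglis--Nirenberg weights given by the spaces above. The third component
prescribes $k(N,\cdot)$ up to a compact term, so the symbol is block
triangular. It remains to examine the block where $k|_\Sigma=\kappa$ is
tangential.

In case (H),
\begin{equation}\label{top}
h'(k)=P\,\II'(k)+\II'(k)P+\mbox{terms of order $0$ in $k$}~,
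\end{equation}
and $\II'(k)$ has symbol $\kappa/2$ at a unit covector $\zeta$. The tangential
and normal parts of $\beta k$ have symbols
$-i\kappa\zeta+\frac i2(\tr\kappa)\zeta$ and $\frac12\tr\kappa$. After a
triangular change of these two rows, the block is, in both cases,
\begin{equation}\label{symbol}
(\kappa,Y,u)\longmapsto\Big(\tfrac12(P\kappa+\kappa P)+2i\,\zeta\odot P^2Y+uS,\ \
-2i\kappa\zeta,\ \ \tr\kappa\Big)~,
\end{equation}
where $\zeta\odot\xi=\frac12(\zeta\otimes\xi+\xi\otimes\zeta)$.

Let $P_0,S_0$ be the restrictions of the bilinear forms $P,S$ to $\ker\zeta$.
Then $P_0>0$ and $\tr(P_0^{-1}S_0)>0$; in case (I) this trace is
$2\Pi(\zeta,\zeta)$. An element of the kernel of (\ref{symbol}) has
$\kappa\zeta=0$, $\tr\kappa=0$ and $\frac12(P_0\kappa+\kappa P_0)+uS_0=0$.
Multiplying by $P_0^{-1}$ and taking the trace gives $u=0$. Then $\kappa=0$
because $P_0>0$, and finally $Y=0$. So the system is elliptic. It stays
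elliptic when we deform linearly first $S$ to $E$, and then $P$ to $E$. At the
end of this deformation (\ref{symbol}) is Hermitian, so the index is $0$.

Let $(k,Y,u)$ be in the kernel of $\cL_{g_0}$; it is smooth by ellipticity. By
(\ref{lin}), $\beta\delta^*\beta k=0$, so $\beta k=0$ and $\cE'(k)=0$. Let $V$
solve $\beta L_Vg_0=0$ with $V|_\Sigma=J(Y,u)$. Since $\cK=0$ at $g_0$,
(\ref{shift}) shows that $k+L_Vg_0$ is an Einstein deformation annihilated by
$h'$. It is trivial by theorem \ref{rigid} or \ref{rigidI}. It is also
annihilated by $\beta$, so it is zero. The third equation now reads
$\cG_{g_0}V=0$. Hence $V=0$, and $k$, $Y$ and $u$ vanish.
\end{proof}

\pg{The first-order term}
In case (H), the term $\cK f$ of (\ref{shift}) has order $1$ when $g$ is not
hyperbolic, while $fS$ has order $0$. So $\cK$ is not a small perturbation of
$\cL_g$, and we need one more equation. Let $\gamma=I(P\cdot,\cdot)$. For a
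symmetric tensor $\eta$ on $\Sigma$, let
$$ \cD\eta=\Delta_\gamma\tr_\gamma\eta+\dv_\gamma\dv_\gamma\eta~,\qquad
\Delta_\gamma\geq0~. $$
The principal symbol of $\cD$ is
$|\zeta|_\gamma^2\tr_\gamma\eta-\eta(P^{-1}\zeta,P^{-1}\zeta)
=|\zeta|^2_\gamma\tr_\gamma(\eta|_{\ker\zeta})$. For a symmetric tensor $T$ on
$M$, let $\cC T=2\dv\big(P^{-1}(TN)^\top\big)$ on $\Sigma$.

\begin{lemma}\label{cancel}
In case (H), there is a boundary differential operator $\cR$, of order at most
$2$ in each of $k,Y,f$, such that
$$ \cD\big(h'(k)+L_Yh+\cK f\big)=\cC\,\cE'(k)+\cR(k,Y,f)
-2\Delta_\gamma\big(\cE(P^{-1}Df,N)\big)~. $$
Its coefficients are smooth functions of a finite jet of $g$, and it does not
involve $f$ when $g=g_0$.
\end{lemma}

\begin{proof}
We define $\cR$ by this formula, and check that the terms of order $3$ cancel.

For $T$ symmetric on $\Sigma$, the symbol of $\cD$ sends $PT+TP$ to
$2\langle P^{-1}\zeta,(\tr T)\zeta-T\zeta\rangle$. So
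$$ \cD(PT+TP)=2\dv\big(P^{-1}(\dv T-d\tr T)\big) $$
up to order $1$ in $T$. For $T=\II'(k)$, the linearization of (\ref{codazzi})
gives $\dv T-d\tr T=(\cE'(k)N)^\top$ up to order $1$ in $k$. Together with
(\ref{top}), this deals with $k$.

The symbol of $L_Yh$ vanishes on $\ker\zeta$, which deals with $Y$.

Finally let $X=P^{-1}\zeta$. The symbol of $\cK$ is the quadratic form
$Z\mapsto2i\gamma(R(X,Z)N,Z)$. It vanishes at $X$, and $\ker\zeta$ is the
$\gamma$-orthogonal of $X$. So its trace on $\ker\zeta$ is its full trace,
which is $-2i\ric(X,N)=-2i\cE(X,N)$. At $g_0$ both $\cK$ and $\cE$ vanish,
whence the last statement.
\end{proof}

At $g_0$ the scalar operator $f\mapsto\cD(fS)$ has a positive symbol. Fix
$\lambda$ so large that $\Lambda f=\cD(fS)+\lambda f$ is invertible at $g_0$.
We add an unknown function $f\in C^{s+1}(\Sigma)$ and an equation in
$C^{s-1}(\Sigma)$:
\begin{equation}\label{big}
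\left\{\begin{array}{l}
\frac12\square k=T~,\qquad \beta k|_\Sigma=\sigma~,\qquad
k(N,\cdot)+\Theta J(Y,u)=\chi~,\\[2pt]
h'(k)+L_Yh+uS+\cK f=\eta~,\\[2pt]
\Lambda f-\lambda u+\cR(k,Y,f)=\psi~.
\end{array}\right.
\end{equation}
At $g_0$, the first four equations determine $(k,Y,u)$ by lemma \ref{iso}, and
the last one then determines $f$. So (\ref{big}) is an isomorphism at $g_0$.

Suppose that the fourth equation holds. By lemma \ref{cancel}, the last
equation with $\psi=\cD\eta-\cC T$ is then equivalent to
\begin{equation}\label{fu}
\Lambda(f-u)=\cC\big(\cE'(k)-T\big)-2\Delta_\gamma\big(\cE(P^{-1}Df,N)\big)~.
\end{equation}
In case (I), ``system (\ref{big})'' will mean the first four equations, with
$f=u$.

\pg{Tame inverses}
We use the terminology of Hamilton \cite{Ha}.

\begin{lemma}\label{tame}
For $g$ in a neighborhood of $g_0$, the system (\ref{big}), the operators
$\cG_g$ and $\Lambda$, and the Dirichlet problem for $\beta\delta^*$ are
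invertible on smooth sections. Their inverses are smooth tame families.
\end{lemma}

\begin{proof}
This is the standard argument of \cite[II.3.3]{Ha}. Apart from the smoothing
term containing $\Theta$, each system $\mathcal M_g$ is differential, and its
coefficients are smooth functions of a finite jet of $g$. Its interior equation,
if there is one, is of Laplace type. It is an isomorphism between H\"older
spaces at $g_0$. So it remains one, with uniformly bounded inverse, for $g$
close to $g_0$ in a fixed $C^r$ norm.

Apply this bound to difference quotients, and then to Lie derivatives, of a
solution $U$ along vector fields tangent to $\Sigma$. The commutators are
systems of the same orders, whose coefficients carry one more derivative.
Normal derivatives are recovered from the interior equation. By induction and
interpolation,
$$ \|U\|_{s+j}\leq C_j\big(\|\mathcal M_gU\|_{s+j}
+\|g\|_{C^{r+j}}\|\mathcal M_gU\|_s\big) $$
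for all $j\geq0$, on a neighborhood independent of $j$. Here the norms are
those of the spaces above, with $s$ replaced by $s+j$. So the inverses are tame,
and they are smooth tame by \cite[II.3.1.1]{Ha}.
\end{proof}

\section{Einstein manifolds with prescribed boundary metrics}

We now prove the two results announced in the introduction.

\begin{thm}\label{main}
Let $n\geq4$, $a\in[0,1]$, and let $g_0$ be a hyperbolic metric on $M$ whose
boundary has principal curvatures larger than $-a$. Then $h_a$ is well posed at
$g_0$. In particular $I^*=h_1$ is well posed at every hyperbolic metric with
H-convex boundary.
\end{thm}

\begin{thm}\label{induced}
Let $n\geq4$, and let $g_0$ be an Einstein metric on $M$ with negative
sectional curvature and $HE-B>0$. Then $I$ is well posed at $g_0$.
\end{thm}

These are cases (H) and (I) of section 4, and we prove them together.

\pg{Existence}
We use the implicit function theorem with quadratic error
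\cite[III.3.3.1]{Ha}, which is the following statement. Let $\cA(x,p)$ be a
smooth tame map between tame Fr\'echet spaces, defined near a zero $(x_0,p_0)$.
Suppose that there are smooth tame maps $\mathcal I(x,p)y$, linear in $y$, and
$\mathcal Q(x,p)\{y',y\}$, bilinear in $(y',y)$, such that
$$ D_x\cA(x,p)\,\mathcal I(x,p)y=y+\mathcal Q(x,p)\{\cA(x,p),y\}~. $$
Then, for $p$ near $p_0$, the equation $\cA(x,p)=0$ has a solution near $x_0$
which is a smooth tame function of $p$.

We take $p=\bar h$ and $x=(g,\xi)$, where $\xi$ is a 1-form on $M$, and we set
$$ \cA(g,\xi,\bar h)=\big(\cE(g)+\delta^*\xi,\ \xi|_\Sigma,\ h(g)-\bar h\big)~. $$
Since $\beta\cE=0$, the form $\xi$ solves the Dirichlet problem
$\beta\delta^*\xi=\beta\cA_1$, $\xi|_\Sigma=\cA_2$. So $\xi$ and
$\cE(g)=\cA_1-\delta^*\xi$ are linear in $\cA$, with smooth tame dependence on
$g$. In particular $\cA=0$ implies that $g$ is Einstein and $h(g)=\bar h$.

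Let $y=(T_0,\sigma_0,\eta)$ be given. We write $\approx$ for equality up to
smooth tame terms which are bilinear in $(\cE(g),\xi)$ and $y$. By the previous
paragraph such terms are of the form $\mathcal Q\{\cA,y\}$.

Solve $\beta\delta^*\dot\xi=\beta T_0$ with $\dot\xi|_\Sigma=\sigma_0$, and put
$T=T_0-\delta^*\dot\xi$, so that $\beta T=0$. Let $(k,Y,u,f)$ solve (\ref{big})
with data
\begin{equation}\label{data}
T~,\qquad\sigma=0~,\qquad\chi=0~,\qquad\eta~,\qquad\psi=\cD\eta-\cC T~.
\end{equation}
Differentiating the identity $\beta\cE=0$ gives $\beta\cE'(k)\approx0$. As
$\cE'(k)=T-\delta^*\beta k$, we get $\beta\delta^*\beta k\approx0$. Since
$\beta k$ vanishes on $\Sigma$, it follows that $\beta k\approx0$ and
$\cE'(k)\approx T$. In case (H), (\ref{fu}) then gives $f\approx u$.

Let $V$ solve $\beta\delta^*V=0$ with $V|_\Sigma=J(Y,f)$, and put
$\dot g=k+L_Vg$. By (\ref{lin}) and (\ref{shift}),
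$$ \cE'(\dot g)=\cE'(k)+L_V\cE\approx T~,\qquad
h'(\dot g)=\eta+(f-u)S\approx\eta~. $$
The variation of $\delta^*$ applied to $\xi$ is also $\approx0$. So
$D_x\cA\,(\dot g,\dot\xi)\approx y$. The map $y\mapsto(\dot g,\dot\xi)$ is
smooth tame by lemma \ref{tame}, and the implicit function theorem applies.

\pg{Uniqueness}
We first prove a linear estimate. There are $j$ and $C$ such that, for every
Einstein metric $g$ near $g_0$ and every symmetric tensor $d$ with $\beta d=0$,
\begin{equation}\label{left}
\|d\|_{C^0}\leq C\big(\|\cE'(d)\|_{C^j}+\|h'(d)\|_{C^j}\big)~.
\end{equation}
Indeed, solve $\cG_gV=(0,d(N,\cdot))$. Write $V|_\Sigma=J(Y,f)$, and put $u=f$
and $k=d-L_Vg$. Then $\beta k=0$, and the first four equations of (\ref{big})
hold with $T=\cE'(d)$, $\sigma=0$, $\chi=0$ and $\eta=h'(d)$. In case (H) both
sides of (\ref{fu}) vanish, so the last equation holds with the data
(\ref{data}). Lemma \ref{tame} bounds $k$, $Y$ and $f$. It then bounds $V$,
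which solves a Dirichlet problem with boundary value $J(Y,f)$. This proves
(\ref{left}).

Now let $g_1,g_2$ be Einstein metrics close to $g_0$ with $h(g_1)=h(g_2)$.
Consider the equation $\beta_{g_1}(\varphi^*g_2)=0$, for a diffeomorphism
$\varphi$ equal to the identity on $\Sigma$. Its linearization at $g_1=g_2=g_0$,
$\varphi=\mathrm{id}$, is the Dirichlet problem for $2\beta\delta^*$. By the
implicit function theorem in H\"older spaces, it has a solution as close to the
identity as we like in $C^{2j+5}$, provided $g_1$ and $g_2$ are close enough to
$g_0$. This solution is smooth by elliptic regularity.

Put $d=\varphi^*g_2-g_1$. Both $\cE$ and $h$ take the same value at $g_1$ and
at $g_1+d$. So Taylor's formula, (\ref{left}) at $g_1$, and interpolation give
$$ \|d\|_{C^0}\leq C\|d\|_{C^{j+2}}^2\leq C'\|d\|_{C^0}\|d\|_{C^{2j+4}}~. $$
If $g_1$ and $g_2$ lie in a small enough neighborhood $\cU$ of $g_0$, then
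$d=0$. We finally choose $\cV$ so small that the solutions constructed above
lie in $\cU$. This proves theorems \ref{main} and \ref{induced}. \qed

\section{Examples of non-uniqueness}

\begin{thm}\label{examples}
Let $n\geq4$.
\begin{enumerate}
\item For each $c<-1$, there is a compact hyperbolic $n$-manifold, whose
boundary has principal curvatures larger than $c$, at which $I^*$ is not well
posed.
\item There are two non-isometric Einstein metrics on
$\mathbb{B}^2\times S^{n-2}$ with convex boundary and the same $I^*$.
\item There are two non-isometric Einstein metrics on $\mathbb{B}^4$ with
H-convex boundary and the same $I^*$. At one of them even local uniqueness
fails.
\end{enumerate}
\end{thm}

\pg{Shells}
Choose $r$ with $-\coth r>c$. From a closed ball of radius $r+2$ in $H^n$,
remove an open ball of radius $r$ whose center is at distance $\epsilon<1$ from
the center of the first. The forms $I$ and $\II$ of the two boundary spheres do
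not depend on $\epsilon$, but the distance between the spheres is $2-\epsilon$.
This proves (1).

\pg{The Hawking--Page metrics}
For $r_0>0$, let
$$ U(r)=1+r^2-(1+r_0^2)(r_0/r)^{n-3}~,\qquad
\ell(r_0)=\frac2{U'(r_0)}=\frac{2r_0}{(n-1)r_0^2+n-3}~. $$
The metric $U^{-1}dr^2+\ell^2U\,d\vartheta^2+r^2\can$, with
$\vartheta\in\R/2\pi{\bf Z}$ and $r_0\leq r\leq\bar r$, is a smooth Einstein
metric on $\mathbb{B}^2\times S^{n-2}$ (see \cite{HP} for $n=4$). Its boundary
is convex because $U'>0$, and
$$ I^*=\ell^2\big(\sqrt U+U'/2\big)^2d\vartheta^2+\big(r+\sqrt U\big)^2\can
\qquad\mbox{at }r=\bar r~. $$
For $\varrho>r_0$ there is a unique $\bar r$ with
$\bar r+\sqrt{U(\bar r)}=\varrho$. Then
$I^*=\varrho^2(\ell_\varrho(r_0)^2d\vartheta^2+\can)$, where $\ell_\varrho$ is
continuous and tends pointwise to $\ell$ as $\varrho\to\infty$.

Choose $r_1<r_2<r_3$ with $\ell(r_2)>\max(\ell(r_1),\ell(r_3))$. For large
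$\varrho$ the same inequality holds for $\ell_\varrho$. So $\ell_\varrho$ takes
some value at two different points $r_0$. The two metrics are not isometric,
since the points farthest from the boundary form a round sphere of radius
$r_0$. This proves (2).

\pg{Self-dual metrics on the ball}
Let $(\sigma_i)$ be a left-invariant orthonormal coframe of the unit sphere
$S^3$, and let $g=dt^2+\sum x_i(t)^2\sigma_i^2$. In this paragraph and the next,
$(i,j,k)$ is a cyclic permutation of $(1,2,3)$ and a prime denotes $d/dt$. The
boundary of $\{t\leq t_0\}$ has
$$ I^*=\sum(x_i^*)^2\sigma_i^2~,\qquad x_i^*=x_i+x_i'~, $$
and its principal curvatures are $x_i^*/x_i-1$.

Up to signs, the Levi-Civita connection of one of the bundles $\Lambda^\pm$ has
connection forms $A_i\sigma_i$, where
\begin{equation}\label{A}
A_i=x_i'+\frac{x_j^2+x_k^2-x_i^2}{x_jx_k}~.
\end{equation}
Its curvature is
$A_i'\,dt\wedge\sigma_i+(A_jA_k-2A_i)\,\sigma_j\wedge\sigma_k$. If
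\begin{equation}\label{sd}
A_i'=x_i~,\qquad x_jx_k=A_jA_k-2A_i~,
\end{equation}
this curvature is the same as in $H^4$, so $g$ is Einstein. These are the
self-dual metrics studied in \cite{Hi,CGLP}. Where the three quantities
$A_jA_k-2A_i$ are positive, (\ref{sd}) defines $x_i>0$ and an autonomous
equation for $A\in\R^3$. Differentiating its second part gives back (\ref{A}).

To study the center of the ball, write $A_i=2+\tau(\frac13+z_i)$ with
$\sum z_i=0$. Then
$$ x_jx_k=\tau\Big(\tfrac23-4z_i+\tau(\tfrac13+z_j)(\tfrac13+z_k)\Big)~,\qquad
\tau\frac{dz_i}{d\tau}=\frac{x_i}{x_1+x_2+x_3}-\frac13-z_i~. $$
The last right-hand side is analytic near $(z,\tau)=0$, and it equals
$z_i+O(|z|^2+|\tau||z|)$. So $\mu=z/\tau$ satisfies an equation
$d\mu/d\tau=F(\mu,\tau)$ which is analytic across $\tau=0$. Call a point $A$
{\bf regular} if its backward trajectory reaches $\tau=0$ at a finite value of
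$\mu$. The regular points form an open set.

For a regular point, put $\tau=3r^2/2$. Then $x_i^2/r^2$ and $(dt/dr)^2$ are
analytic functions of $r^2$, equal to $1$ at $r=0$. The tensors $r^2dr^2$ and
$r^4\sigma_i^2$ are polynomial on $\R^4$. So each regular point defines a smooth
Einstein metric on $\mathbb{B}^4$, whose boundary corresponds to that point.

When $A_2=A_3$, put $y=A_1-2$. The trajectories are
$$ A_2^2=4+4y+Cy^2~,\qquad x_2^2=2y+Cy^2~, $$
with $C$ constant; they give Pedersen's metrics \cite{Pe}. It follows that every
point with $A_2=A_3>0$, $y>0$ and $x_2>0$ is regular.

\pg{Symmetry breaking}
From (\ref{sd}), $x_1(x_2-x_3)=(A_1+2)(A_2-A_3)$. With (\ref{A}), this gives
\begin{equation}\label{factor}
x_2^*-x_3^*=(x_2-x_3)\,\Xi~,\qquad
\Xi=1+\frac{x_1}{A_1+2}-\frac{x_1^2-(x_2+x_3)^2}{x_1x_2x_3}~.
\end{equation}
On the plane $A_2=A_3$ we use the coordinates $\nu=x_1/x_2$ and $\epsilon=x_2$,
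near $(\nu,\epsilon)=(2,0)$. The relations $yA_2=\nu\epsilon^2$ and
$A_2^2=4+2y+\epsilon^2$ show that $y$ and $A_2-2$ are smooth functions of
$(\nu,\epsilon)$, of order $\epsilon^2$. Moreover
$$ x_1^*=\nu^2+\nu\epsilon+y~,\qquad x_2^*=A_2-\nu+\epsilon~. $$
The Jacobian of $(\nu,\epsilon)\mapsto(x_1^*,x_2^*)$ at $(2,0)$ is $6$, so this
map is a local diffeomorphism nearby.

Fix a small $\epsilon>0$, and consider the arc $\nu=2+c\epsilon$,
$c\in[\frac14,\frac34]$. Along it,
$$ x_1^*=4+O(\epsilon)~,\qquad x_2^*=(1-c)\epsilon+O(\epsilon^2)~,\qquad
\Xi=1-2c+O(\epsilon)~. $$
So the points of this arc are regular, their boundaries are H-convex, and $\Xi$
changes sign along it. Translate the arc slightly off the plane $A_2=A_3$. The
translated arc still has these three properties, so it contains a zero $A$ of
$\Xi$ with $x_2\neq x_3$. By (\ref{factor}), $x_2^*=x_3^*$ at $A$.

As the translation tends to zero, these points $A$ accumulate on the original
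arc, where the map above is open. So, for a small enough translation, there is
a regular point $\tilde A$ of the plane $A_2=A_3$, with H-convex boundary, which
has the same $x_i^*$ as $A$. The two Einstein balls have the same horospherical
metric. The boundary of $\tilde A$ has a double principal curvature. That of $A$
has three distinct ones, since $x_2^*/x_2\neq x_3^*/x_3$ and $x_1^*/x_1$ is much
larger than both. So the two balls are not isometric.

Finally, the circle of linear maps of $\mathbb{B}^4$ which fix $\sigma_1$ and
rotate $(\sigma_2,\sigma_3)$ preserves the horospherical metric of $A$, but not
its induced metric. Pulling back by these maps gives a curve of Einstein metrics
with the same $I^*$, which are not equivalent relative to the boundary. This
proves (3). \qed

\section{Further questions}

\pg{Uniqueness for admissible metrics}
The metric $I^*$ in theorem \ref{examples}(2) is a product on
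$S^1\times S^{n-2}$. It is also the horospherical metric of a tube of radius
$\log\varrho$ around a closed hyperbolic geodesic. So a hyperbolic manifold with
convex boundary can share its horospherical metric with non-hyperbolic Einstein
manifolds of a different topology. We do not know whether this can happen on
the same manifold. By theorem \ref{main}, the second metric could not be close
to the hyperbolic one.

\pg{Negative curvature}
Theorem \ref{induced} holds at all Einstein metrics of negative curvature,
whereas theorem \ref{main} is centered at hyperbolic metrics. By theorem
\ref{examples}(3), H-convexity alone is not enough at a general Einstein metric.
We have not determined whether $I^*$ is well posed when the sectional curvature
is negative and the boundary is convex. The identity of lemma \ref{identity}
uses the vanishing of the Weyl tensor of the background.

\pg{Global existence}
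Theorems \ref{main} and \ref{induced} are openness statements. A description of
all the boundary metrics which can be realized would also require compactness
results for Einstein manifolds with boundary, which we do not address.

\end{document}
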